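\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\DP}{D_{\mathrm{Poin}}}
\newcommand{\DL}{D_{\mathrm{Poin}}^{\mathrm{Lin}}}
\newcommand{\DE}{D_{\mathrm{Exp}}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized Orlicz Balls as Lipschitz Images\\ of the Exponential Measure}
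\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a uniform point of a convex body be written as a Lipschitz function of independent exponential variables, with a Lipschitz constant comparable to the largest standard deviation of a unit linear functional? This asks for more than the recently proved Kannan--Lov\'asz--Simonovits inequality. We answer positively, with a universal constant and $2n$ variables, for every generalized Orlicz ball
\[
K_E=\Big\{x\in\R^n\;;\;\sum_{i=1}^n V_i(x_i)\le E\Big\}
\]
with even convex $V_i$, at every level and with no growth assumption. For arbitrary convex $V_i$ we obtain the same conclusion with the standard deviation measured at a slightly higher level. Symmetry may therefore be dropped when the $V_i$ coincide, when they are of power type, or under the growth assumption of Kolesnikov and Milman. The result appears to be new already for the cross-polytope.
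\end{abstract}

\section{Introduction}

\subsection{A Transport Form of the KLS Conjecture}

For a probability measure $\mu$ on Euclidean space $(\R^n,|\cdot|)$, let $\DP(\mu)$ be the least $D$ such that $\Var_\mu f\le D^2\int|\nabla f|^2d\mu$ for all Lipschitz $f$. Testing only linear functions gives $\DL(\mu)=\|\Cov_\mu\|_{op}^{1/2}$. Write $\lambda_K$ for the uniform probability measure on a convex body $K$. Kannan, Lov\'asz and Simonovits (KLS) \cite{KLS} conjectured that
\begin{equation}\label{eq:KLS}
\DP(\lambda_K)\le C\,\DL(\lambda_K).
\end{equation}
Throughout, $c,C,c_0,\ldots$ are positive universal constants.

Let $\nu=\frac12e^{-|x|}dx$ be the two-sided exponential measure, and set
\[
\DE(\mu):=\inf\big\{\|T\|_{\mathrm{Lip}}\;;\;T:\R^{2n}\to\R^n,\ T_*\nu^{2n}=\mu\big\}.
\]
Since $\DP(\nu^m)=2$ for every $m$ (see \cite{Ledoux}), we always have
\begin{equation}\label{eq:chain}
\DL(\mu)\le\DP(\mu)\le2\DE(\mu).
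\end{equation}
The subject of this work is the following strengthening of \eqref{eq:KLS}:
\begin{equation}\label{eq:goal}
\DE(\lambda_K)\le C\,\DL(\lambda_K).
\end{equation}
It says that any Lipschitz map on $K$, with values in any metric space, has the law of a comparably Lipschitz function of independent variables. The spectral gap is only one of the properties which $\lambda_K$ then inherits from the product measure.

\subsection{Previously Known Results}

Kolesnikov and Milman \cite{KM} studied \eqref{eq:KLS} for the bodies $K_E=\{\sum V_i(x_i)\le E\}$. Suppose that each $V_i$ is convex, $\min V_i=0$, and $\mu_i=e^{-V_i}dy$ is a centered probability measure. Put
\begin{equation}\label{eq:KMdata}
E_V:=1+\sum_{i=1}^n\int V_i\,d\mu_i,\qquad A^{(2)}:=\Big(\frac1n\sum_{i=1}^n\int (yV_i'(y))^2d\mu_i\Big)^{1/2}.
\end{equation}
Their main theorem gives \eqref{eq:KLS} for $K_{E_V}$ with constant $C\log(e+A^{(2)}\wedge n)$.

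The conjecture has since been settled. Following Klartag's bound $C\sqrt{\log n}$ \cite{Klartag}, Mikulincer and Zadik \cite{MZ} treated unconditional measures. Proofs for all log-concave measures were then given by Bizeul, Klartag and Lehec \cite{BKL}, by Song and Zhang (whose criterion is used in \cite{BKL}), and by Balasubramanian and Kasiviswanathan \cite{BK}. These theorems do not provide a transport map, and we do not use them.

Less is known about \eqref{eq:goal}. Caffarelli \cite{Caffarelli} showed that a measure more log-concave than the Gaussian is its image under a contraction. Kim and Milman \cite{KimMilman} extended this to unconditional log-concave perturbations of certain products, including $\nu^n$. Their theorem covers the restriction of $\nu^n$ to an unconditional convex body, but not the uniform measure on it. Lata{\l}a and Wojtaszczyk \cite{LW} showed that the normalized $\ell_p^n$ ball is a dimension-free Lipschitz image of the Gaussian when $p\ge2$, which gives \eqref{eq:goal} in that case. For $p<2$ their radial map has a dimension-free Euclidean Lipschitz bound only on a set of large measure.

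\subsection{Generalized Orlicz Balls}

As in \cite{KM}, a generalized Orlicz ball is a convex body $K_E=\{\sum_{i=1}^nV_i(x_i)\le E\}$, where the $V_i:\R\to\R$ are convex and not necessarily even. After translating, we assume from now on that
\[
\min V_i=V_i(0)=0,\qquad V_i(\pm\infty)=\infty,\qquad E>0 .
\]
(The level $E=0$ gives a box, for which \eqref{eq:goal} is immediate.) Even functions $V_i$ give the traditional class of \emph{unconditional} generalized Orlicz balls.

\subsection{Simplified Main Results}

\begin{thm}[Main Theorem]\label{thm:intro}
Let $K_E\subset\R^n$ be a generalized Orlicz ball.
\begin{enumerate}
\item If the $V_i$ are even, then
\[
\tfrac12\DL(\lambda_{K_E})\le\DE(\lambda_{K_E})\le C\,\DL(\lambda_{K_E}).
\]
\item For arbitrary $V_i$ and every $\delta\in(0,1]$,
\[
\DE(\lambda_{K_E})\le\frac C\delta\,\DL(\lambda_{K_{(1+\delta)E}}).
\]
\end{enumerate}
\end{thm}

The change of level in the second assertion is harmless for the usual non-symmetric families.

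\begin{cor}\label{cor:intro}
Inequality \eqref{eq:goal} holds for $K_E$, with a universal constant and for all $E>0$, in each of the following cases:
\begin{enumerate}
\item $V_1=\dots=V_n$;
\item $V_i(x)=a_i^+x_+^{p_i^+}+a_i^-x_-^{p_i^-}$, with arbitrary $a_i^\pm>0$ and $p_i^\pm\in[1,\infty)$.
\end{enumerate}
Moreover, in the setting of \eqref{eq:KMdata} and for $E=E_V$,
\begin{equation}\label{eq:KMnew}
\DE(\lambda_{K_E})\le CA^{(2)}\DL(\lambda_{K_E}).
\end{equation}
\end{cor}

Thus, when $A^{(2)}$ is bounded, the dimension-free spectral gap of \cite{KM} comes from a dimension-free Lipschitz map. The second case contains the power-type bodies of \cite[Example 1.4]{KM}, now at all levels and with no dependence on the exponents.

\begin{example}
The uniform measures on $\{\sum|x_i|\le n\}$ and on $\{x\in\R_+^n\;;\;\sum x_i\le n\}$ are $C$-Lipschitz images of $\nu^{2n}$. The second follows from the first by taking absolute values.
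\end{example}

\begin{rem}
We expect \eqref{eq:goal} to hold for every generalized Orlicz ball, but have not proved this. What remains open is the non-symmetric case in which $\DL(\lambda_{K_{2E}})$ is much larger than $\DL(\lambda_{K_E})$. Note also that \eqref{eq:KMnew} is linear in $A^{(2)}$, while the bound of \cite{KM} on the smaller quantity $\DP$ is logarithmic.
\end{rem}

\subsection{Method of Proof}

We couple $X\sim\lambda_{K_E}$ with a noisy observation $Z\in\R^n$. The first $n$ exponential variables produce $Z$, and the other $n$ produce $X$ given $Z$ by a reverse heat flow.

The potential of $Z$ is not uniformly convex. It is enough, however, that it be curved in those coordinates which are near the origin, and have an outward slope in the others. This follows from a non-symmetric variant of the Caffarelli--Kim--Milman argument. The slope in one coordinate comes from the competition of the other coordinates for the budget $E$, so the main task is to choose an observation which never weakens this competition. For general $V_i$ we use Gaussian noise and discard a rare set of outcomes, at the price of the factor $1+\delta$. For even $V_i$ we construct an observation which loses nothing.

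Section \ref{sec:results} states the technical theorem. Section \ref{sec:level} studies product weights restricted to $K_E$. Sections \ref{sec:brenier} and \ref{sec:sampler} construct the two maps, and Section \ref{sec:proofs} constructs the observations and concludes.

\section{Statement of Results}\label{sec:results}

For $h>0$, let $\ell_i(h)$ be the length of $\{V_i\le h\}$, and let $m_i(h)$ be the mean of $V_i$ under the probability density proportional to $e^{-V_i/h}$. Set
\[
\ell(h):=\max_i\ell_i(h),\qquad \mathcal E(h):=4h+\sum_{i=1}^nm_i(h).
\]
Each $\ell_i$ is concave, so $\ell(th)\le t\ell(h)$ for $t\ge1$. Each $m_i$ is continuous and increasing, and $m_i(h)\le h$ by \eqref{eq:gibbs} below. Hence $\mathcal E$ is an increasing bijection of $(0,\infty)$. We denote its inverse by $h(E)$.

\begin{thm}[Main Technical Theorem]\label{thm:main}
For all $E>0$:
\begin{enumerate}
\item if the $V_i$ are even, then $\DE(\lambda_{K_E})\le C\ell(h(E))$;
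\item in general, $\DE(\lambda_{K_E})\le C\delta^{-1}\ell(h((1+\delta)E))$ for every $\delta\in(0,1]$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:lower}
For all $E>0$ we have $\ell(h(E))\le C\DL(\lambda_{K_E})$.
\end{prop}

Together with \eqref{eq:chain}, these two statements prove Theorem \ref{thm:intro}.

We will use the following standard facts (see \cite{BL,BGVV,Ledoux}).
\begin{itemize}
\item Marginals of log-concave functions are log-concave (Pr\'ekopa).
\item Call $e^{-W}$ $\alpha$-log-concave if $W-\alpha|x|^2/2$ is convex. Such a probability measure has covariance at most $\alpha^{-1}\Id$ (Brascamp--Lieb), and satisfies $\P(f\ge\E f+t)\le e^{-\alpha t^2/2}$ for $1$-Lipschitz $f$. On the line, its mean is within $\alpha^{-1/2}$ of its mode.
\item A probability density $p$ on $\R$ with variance $v$ satisfies $v\|p\|_\infty^2\ge1/12$. If it is log-concave, then also $v\|p\|_\infty^2\le1$.
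\item By the Arzel\`a--Ascoli theorem, the existence of an $L$-Lipschitz map pushing one probability measure onto another passes to weak limits.
\end{itemize}

\section{Properties of the Level-Set $K_E$}\label{sec:level}

Let $X$ have density proportional to $e^{-V_i}$, and put $Y=V_i(X)$. The law of $Y$ is proportional to $\ell_i(0)\delta_0+\ell_i'(u)e^{-u}du$, with $\ell_i'$ non-increasing. It is therefore a mixture of $\delta_0$ and of standard exponential laws conditioned on intervals $[0,r]$, and
\begin{equation}\label{eq:gibbs}
\E Y\le1,\qquad\E e^{tY}\le\frac1{1-t}\quad(0\le t<1),\qquad\E Y^k\le k!\,\E Y\quad(k=2,3).
\end{equation}
We also have
\begin{equation}\label{eq:gibbs2}
(\E Y)^2\le3\Var Y,\qquad\Cov(Y,e^{Y/2})\ge\tfrac12\Var Y,\qquad\frac{\ell_i(1)}e\le\int e^{-V_i}\le\ell_i(1).
\end{equation}
The first inequality holds because $Y$ is a mixture of uniform laws on intervals $[0,r]$, and the second because $e^{u/2}-u/2$ increases on $\R_+$. The last upper bound is Jensen's inequality for $\int e^{-V_i}=\int_0^\infty\ell_i(u)e^{-u}du$.

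In this section $q_1,\dots,q_n$ are positive log-concave functions on $\R$, and $X$ has law
\begin{equation}\label{eq:pi}
\pi\propto1_{K_E}(x)\prod_jq_j(x_j)\,dx .
\end{equation}

\subsection{One-Dimensional Marginals}

The density of $X_i$ is proportional to $q_ie^{-G}$, where
\begin{equation}\label{eq:G}
G(x):=-\log F(E-V_i(x)),\qquad F(s):=\int_{\sum_{j\ne i}V_j(x_j)\le s}\ \prod_{j\ne i}q_j(x_j)\,dx_j .
\end{equation}
The function $F$ is non-decreasing and log-concave, so $G$ is convex and minimal at $0$. Where $F$ vanishes, the slope of $\log F$ is understood to be $+\infty$.

\begin{lem}\label{lem:slope}
Let $\beta>0$ be such that all $(1+V_j)q_je^{-\beta V_j}$ are integrable. Let $m$ be the sum over $j\neq i$ of the means of $V_j$ under the probability densities proportional to $q_je^{-\beta V_j}$. Then the slope of $\log F$ is at least $\beta/2$ on $(-\infty,m-1/\beta)$, and at most $2\beta$ on $(m+2/\beta,\infty)$.
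\end{lem}
\begin{proof}
Up to normalization, $e^{-\beta s}F(s)$ is the density of the sum of these $n-1$ independent variables $V_j$ and an independent exponential variable of rate $\beta$. Its mean is $m+1/\beta$. If the slope at $s$ is less than $\beta/2$, this density decays at rate at least $\beta/2$ to the right of $s$, so its mean is at most $s+2/\beta$. If the slope at $s$ exceeds $2\beta$, the density grows at rate at least $\beta$ to the left of $s$, so its mean is at least $s-1/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $q_j=1$, $h=h(E)$ and $\beta=1/h$. Then $m\le E-4h$, so $G\le G(0)+2$ on $\{V_i\le h\}$. The density of $X_i$ is therefore at most $e^2/\ell_i(h)$, and $\Var X_i\ge c\,\ell_i(h)^2$.
\end{proof}

\subsection{Two Covariance Estimates}

The first estimate exploits the negative dependence of the variables $V_j(X_j)$, which goes back to \cite{ABP,PW} in the symmetric unweighted case.

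\begin{lem}\label{lem:cov}
For bounded measurable $f_j$, we have $\Var\sum_jf_j(X_j)\le2\sum_j\Var f_j(X_j)$.
\end{lem}
\begin{proof}
Let $X'$ be an independent copy of $X$, and put
\[
\Delta_j=f_j(X_j)-f_j(X_j'),\qquad s_j=\sgn(V_j(X_j)-V_j(X'_j)),\qquad D_j=s_j|\Delta_j| .
\]
For $i\ne j$, the pair $(X_i,X_j)$ has density $q_iq_j\Phi(V_i+V_j)$ with $\Phi$ log-concave. Exchanging $X_j$ and $X_j'$ reverses the signs of $\Delta_j$ and $D_j$. Hence
\[
\E\Delta_i\Delta_j=\tfrac12\int\Delta_i\Delta_j\,\Theta,\qquad\E D_iD_j=\tfrac12\int D_iD_j\,\Theta .
\]
Here the integrals are against $q_i(x_i)q_i(x_i')q_j(x_j)q_j(x_j')$, and
\[
\Theta=\Phi(u+v)\Phi(u'+v')-\Phi(u+v')\Phi(u'+v),
\]
where $u,u'$ are the values of $V_i$ and $v,v'$ those of $V_j$. Log-concavity gives $s_is_j\Theta=-|\Theta|$, so $\E\Delta_i\Delta_j\le-\E D_iD_j$. Since $\E(\sum D_j)^2\ge0$, we conclude that $\sum_{i\ne j}\E\Delta_i\Delta_j\le\sum\E D_j^2\le\sum\E\Delta_j^2$.
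\end{proof}

The second estimate improves on Brascamp--Lieb in some coordinates, and loses nothing in the others.

\begin{lem}\label{lem:curv}
There are universal $\kappa,c_0\in(0,1)$ with the following property. Let $q_j(x)=e^{z_jx-\Lambda(x)}$, where $\Lambda$ is smooth and even, and $\frac12\le\alpha\le\Lambda''\le1$ on an interval containing all coordinates of points of $K_E$. Let $J=\{j\;;\;|z_j|\le24,\ \E|X_j|<\kappa\}$. Then
\[
\Var\langle\xi,X\rangle\le\frac{|\xi|^2}\alpha-c_0\sum_{j\in J}\xi_j^2\qquad\forall\xi\in\R^n .
\]
\end{lem}
\begin{proof}
Modify $\Lambda$ so that the bounds on $\Lambda''$ hold on $\R$. By approximation, we may assume that the $V_j$ are smooth with positive bounded second derivatives, and replace $1_{K_E}$ by $\exp(-f_0(0,E-\sum V_j))$, where $f_0(\tau,s)=\log(1+e^{-s/\eps})$. The derivatives below then grow at most polynomially, which justifies the integrations by parts. Define
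\[
e^{-f_k(\tau,s)}=\int\exp\Big(-f_{k-1}(\tau,s-V_k(x))-\Lambda(x)+(z_k+\tau\xi_k)x-\frac{\tau^2\xi_k^2}{2\alpha}\Big)dx .
\]
Each $f_k$ is convex, $\partial_sf_k<0$, and $\partial_\tau^2f_n(0,E)=|\xi|^2/\alpha-\Var\langle\xi,X\rangle$. Let $\E_{k,s}$ be expectation with respect to the normalized integrand at $\tau=0$. For $s=E-\sum_{j>k}V_j(X_j)$, this is the conditional law of $X_k$ given $X_{k+1},\dots,X_n$.

Put $g_k(s)=\inf_{u\in\R}\frac{d^2}{d\tau^2}\big|_{\tau=0}f_k(\tau,s+u\tau)$, so that $g_0=0$. We claim that
\begin{equation}\label{eq:step}
g_k(s)\ge\E_{k,s}\,g_{k-1}(s-V_k(x))+2c_0\,\xi_k^2\,1_{\{|z_k|\le24,\ \E_{k,s}|x|\le2\kappa\}} .
\end{equation}
For $k\in J$ the last event has probability at least $1/2$ by Markov's inequality, so iterating \eqref{eq:step} proves the lemma.

Fix $s$ and $u$, write the integrand defining $f_k(\tau,s+u\tau)$ as $e^{-\Psi(\tau,x)}$, and drop the indices from $\E_{k,s},V_k,z_k,\xi_k$. At $\tau=0$, let $v$ be the solution of polynomial growth of
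\begin{equation}\label{eq:v}
v'-v\Psi_x=\Psi_\tau-\E\Psi_\tau .
\end{equation}
Integration by parts gives $\Var\Psi_\tau=-\E v\Psi_{\tau x}=\E(v'^2+\Psi_{xx}v^2)$. We thus get the local form of Pr\'ekopa's theorem (compare \cite{BBN}):
\[
\frac{d^2}{d\tau^2}f_k=\E\Psi_{\tau\tau}-\Var\Psi_\tau=\E\big(\Psi_{\tau\tau}+2v\Psi_{\tau x}+v^2\Psi_{xx}+v'^2\big).
\]
The first three terms in the last expectation add up to the Hessian form of $f_{k-1}$ at the vector $(1,u-vV')$, plus $-\partial_sf_{k-1}V''v^2+\Lambda''v^2-2\xi v+\xi^2/\alpha$. Hence
\[
\frac{d^2}{d\tau^2}f_k\ge\E g_{k-1}(s-V)+\E\big(v'^2+\alpha(v-\xi/\alpha)^2\big).
\]
By homogeneity, it remains to bound the last expectation below by a universal constant when $\xi=\alpha$, $|z|\le24$ and $\E|x|\le2\kappa$.

Let $G(x)=f_{k-1}(0,s-V(x))-f_{k-1}(0,s)$. It is convex, and is a strictly increasing function of $V(x)$. Put $I=\{G\le1\}$, $r=10^{-3}$ and $\kappa=r/200$. Let $p\propto e^{zx-\Lambda-G}$ be our probability density. We have $p\le e\,p(0)$ on $[-r,r]$. If $I$ contained $[0,r]$ or $[-r,0]$, then $p\ge e^{-2}p(0)$ there, which gives $\P(|x|\ge r/2)\ge1/42$ and $\E|x|>2\kappa$. So $I\subset(-r,r)$. Since $G(x)\ge|x|/|I|-1$ everywhere, it follows that $p\ge1/(100|I|)$ on $I$.

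Suppose that $\E(v'^2+\alpha(v-1)^2)$ is below a sufficiently small universal constant. Then $\int_I|v'|\le\frac14$ and $\frac12\le v\le\frac32$ on $I$. The function $\omega=v'-v(\Lambda'-z)+\alpha x$ thus satisfies
\[
\int_I|\omega|\le\tfrac14+40|I|<\tfrac12 .
\]
On the other hand, \eqref{eq:v} shows that $\omega-vG'$ depends only on $V(x)$. If $x_-<0<x_+$ solve $G=t$ for some $t\in(0,1)$, then
\[
\omega(x_+)-\omega(x_-)=v(x_+)G'(x_+)-v(x_-)G'(x_-)\ge\tfrac12\big(|G'(x_+)|+|G'(x_-)|\big).
\]
So $|\omega/G'|\ge\frac12$ at one of the two points, and $\int_I|\omega|=\int_0^1\sum_\pm|\omega/G'|(x_\pm)\,dt\ge\frac12$. This contradiction proves \eqref{eq:step}.
\end{proof}

\section{Transporting Measure: From Exponential to Observation}\label{sec:brenier}

The next proposition follows the scheme of \cite[Section 5]{KimMilman}: first bound the coordinates of the Brenier map, and then run Caffarelli's maximum principle. Since our potential has no symmetry, the first step is done with a barrier.

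\begin{prop}\label{prop:brenier}
For all $a,M\ge1$ and $\theta\in(0,1]$ there are $R_0$ and $C_*$, depending only on these parameters, with the following property. Let $\Omega\subset\R^n$ be closed, convex and unconditional, with non-empty interior. Let $W:\R^n\to\R$ be locally Lipschitz, and let $R_1,\dots,R_n\ge R_0$. Assume that in the interior of $\Omega$, in the sense of distributions:
\begin{align}
&\sgn(z_i)\,\partial_iW\ge-M\ \text{ everywhere},\qquad\sgn(z_i)\,\partial_iW\ge15\ \text{ where }|z_i|\ge a,\label{eq:T1}\\
&\nabla^2W\ge\diag\Big(\theta\,1_{|z_i|\le a+4}-\frac M{R_i}1_{|z_i|\le R_i}\Big).\label{eq:T2}
\end{align}
Then the probability measure proportional to $1_\Omega e^{-W}$ is a $C_*$-Lipschitz image of $\nu^n$.
\end{prop}

\begin{proof}
\emph{Step 1: removing the negative term.} Choose smooth odd functions $b_i$ such that $b_i'\le2M/R_i$ and $0\le b_i\le M/R_i$ on $\R_+$. We require $b_i$ to equal $M/R_i$ on $[1,R_i]$, to be non-increasing on $[1,\infty)$, and to vanish beyond $2R_i$. Define odd functions $\psi_i$ by $\log\psi_i'(y)=\int_0^{\psi_i(y)}b_i$. Then $1\le\psi_i'\le e^{2M}$ and $|\psi_i|$ is convex, so the preimage of $\Omega$ under $\psi=(\psi_1,\dots,\psi_n)$ is convex and unconditional.

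It suffices to treat the pulled-back measure, whose potential is $\tilde W=W\circ\psi-\sum\log\psi_i'$. With $P=\diag(\psi_i')$, and with $W$ and $b_i$ evaluated at $z=\psi(y)$,
\[
\partial_i\tilde W=\psi_i'\,(\partial_iW-b_i),\qquad\nabla^2\tilde W=P\big[\nabla^2W+\diag(b_i\partial_iW-b_i'-b_i^2)\big]P .
\]
Take $R_0\ge\max(M,a+4)$. The added diagonal entry is at least $14|b_i|$ for $|z_i|\ge a$, and at least $-(M^2+3M)/R_i$ otherwise. For large $R_0$ we also have $\psi_i(a+3)\le a+4$. Therefore $\nabla^2\tilde W\ge\frac\theta2\diag(1_{|y_i|\le a+3})$, and $\sgn(y_i)\partial_i\tilde W\ge14$ for $|y_i|\ge a$.

Let $u$ be smooth and even, with $1_{[-a-2,a+2]}\le u''\le1_{[-a-3,a+3]}$, and put $\theta'=\min(\theta/2,1/(a+3))$. Set $H=\tilde W-\theta'\sum u(y_i)$ on $\psi^{-1}(\Omega)$, and $H=+\infty$ elsewhere. Then $H$ is convex and lower semi-continuous. On every line parallel to the $i$-th axis, it has outward slope at least $12$ where $|y_i|\ge a$.

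\emph{Step 2: smoothing.} For $\eps\le1/13$, consider the envelope $\min_{\bar y}\{H(\bar y)+|y-\bar y|^2/2\eps\}$. Its gradient $(y-\bar y)/\eps$ is a subgradient of $H$ at the minimizer $\bar y$. Its $i$-th component is at least $12$ when $y_i\ge a+12\eps$: otherwise $\bar y_i>a$, where every subgradient has $i$-th component at least $12$. Mollifying at scale $\eps$ gives a smooth convex $H_\eps$ with bounded Hessian, such that $\sgn(y_i)\partial_iH_\eps\ge12$ for $|y_i|\ge a+1$.

Fix a smooth even $U:\R\to\R$ with $0\le U''\le2$ and $U'=1$ on $[1,\infty)$. The monotone map from $\nu$ to the normalized measure $e^{-U}$ is Lipschitz. Set
\[
U_\eps(x)=\sum U(x_i)+\frac\eps2|x|^2,\qquad W_\eps(y)=H_\eps(y)+\theta'\sum u(y_i)+6\eps|y|^2 .
\]
Letting $\eps\to0$, it suffices to show that the Brenier map $\nabla\varphi$ between the normalized measures $e^{-U_\eps}$ and $e^{-W_\eps}$ is $\sqrt{2/\theta'}$-Lipschitz.

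Both potentials are smooth, with Hessians bounded above and below by positive multiples of $\Id$. By Caffarelli's regularity and contraction theorems \cite{CaffReg,Caffarelli}, $\varphi$ is then smooth and $C_\eps^{-1}\Id\le\nabla^2\varphi\le C_\eps\Id$. Here $C_\eps$ may depend on all the data. Normalize $\min\varphi=0$, write $y=\nabla\varphi(x)$ and $(\varphi^{jk})=(\nabla^2\varphi)^{-1}$, and put
\[
\LL f=\sum_{j,k}\varphi^{jk}\partial_{jk}f-\langle\nabla W_\eps(y),\nabla f\rangle .
\]
Differentiating $\log\det\nabla^2\varphi=W_\eps(\nabla\varphi)-U_\eps+\text{const}$ once and twice in a direction $\xi$ gives
\begin{equation}\label{eq:MA}
\LL\,\partial_\xi\varphi=-\partial_\xi U_\eps,\qquad\LL\,\partial_{\xi\xi}\varphi\ge\langle\nabla^2W_\eps(y)\nabla^2\varphi\,\xi,\nabla^2\varphi\,\xi\rangle-\partial_{\xi\xi}U_\eps .
\end{equation}
By convexity we also have $\LL\varphi=n-\langle\nabla W_\eps(y),y\rangle\le C_\eps$.

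\emph{Step 3: the barrier.} Let $g(t)=a+1+\log(1+e^{t/2})$. Then $g\ge t/2$ and $0<g''\le g'/2$, and $g'\ge2/11$ on $[-1,\infty)$. We claim that $\partial_i\varphi(x)\le g(x_i)$.

If not, then for all small $\tau>0$ the function $f=\partial_i\varphi-g(x_i)-\tau\varphi$ has a positive maximum. At a maximum point $y_i>g(x_i)$, so $\partial_iW_\eps(y)\ge12(1+\eps y_i)$. Considering the cases $x_i\le-1$ and $x_i\ge-1$ separately, we see that $11g'(1+\eps y_i)-\partial_iU_\eps\ge1$. Therefore
\begin{equation}\label{eq:barrier}
0\ge\LL f=-\partial_iU_\eps+g'\partial_iW_\eps-g''\varphi^{ii}-\tau\LL\varphi\ge1+\eps g'y_i-\tfrac12g'\varphi^{ii}-\tau C_\eps .
\end{equation}
For small $\tau$ this forces $\eps y_i\le C_\eps$. Since $f>0$, we get $\tau\varphi\le C_\eps/\eps$. As $|y|^2\le2C_\eps\varphi$, it follows that $\tau|y|\to0$ when $\tau\to0$. The equation $\nabla f=0$ reads $\nabla^2\varphi\,\mathbf e_i=g'\mathbf e_i+\tau y$. Applying $(\nabla^2\varphi)^{-1}$, we obtain $g'\varphi^{ii}\to1$, which contradicts \eqref{eq:barrier}.

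The same argument after a reflection gives $\partial_i\varphi(x)\ge-g(-x_i)$. In particular, $|x_i|\le1$ implies $|y_i|\le a+2$, and so
\begin{equation}\label{eq:compare}
\nabla^2U_\eps(x)\le\frac2{\theta'}\nabla^2W_\eps(\nabla\varphi(x))\qquad\forall x\in\R^n .
\end{equation}

\emph{Step 4: the Hessian.} Maximize $\partial_{\xi\xi}\varphi(x)-\tau\varphi(x)$ over $x$ and unit vectors $\xi$. At a maximum point $\nabla^2\varphi\,\xi=s\xi$ for some $s>0$, and \eqref{eq:MA} gives $s^2\partial_{\xi\xi}W_\eps\le\partial_{\xi\xi}U_\eps+\tau C_\eps$. By \eqref{eq:compare}, $s^2\le2/\theta'+\tau C_\eps/\eps$. Since $\nabla^2\varphi\le(s+\tau\varphi)\Id$ everywhere, letting $\tau\to0$ concludes the proof.
\end{proof}

\section{Transporting Measure: From Observation to Uniform}\label{sec:sampler}

We use the reverse heat flow of Kim and Milman \cite{KimMilman}, estimated through covariances as in Mikulincer--Shenfeld \cite{MS}. The additional point is its dependence on a parameter.

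\begin{lem}\label{lem:sampler}
Let $(Z,X)$ take values in $\Omega\times K$, where $\Omega\subset\R^n$ is closed and convex with non-empty interior, and $K\subset\R^n$ is a convex body. Suppose that the law of $X$ given $Z=z$ is $\pi_z\propto1_K(x)e^{-\Psi(z,x)}dx$, where $\Psi$ is locally Lipschitz, convex in $x$ and piecewise $C^1$ in $z$. Let $M\ge1$, and assume that:
\begin{enumerate}
\item the law of $Z$ is an $M$-Lipschitz image of $\nu^n$;
\item for almost every $z$, all $w\in\R^n$ and all $r\ge0$, both $x$ and $\nabla_z\Psi(z,x)$ have covariance at most $M\Id$ under the probability measure $\pi_{z,w,r}\propto e^{\langle w,x\rangle-r^2|x|^2/2}\pi_z$.
\end{enumerate}
Then the law of $X$ is a $C(M)$-Lipschitz image of $\nu^{2n}$.
\end{lem}
\begin{proof}
Let $b(r,z,y)$ be the barycenter of $\pi_{z,ry,r}$. If $X_z\sim\pi_z$ and $\Gamma$ is an independent standard Gaussian vector, then $b(r,z,y)=\E(X_z\mid rX_z+\Gamma=y)$. The laws of $rX_z+\Gamma$ therefore satisfy the continuity equation with the bounded velocity field $b$. By assumption, Brascamp--Lieb and Cauchy--Schwarz,
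\[
\|\nabla_yb\|=r\|\Cov(x)\|\le\min(Mr,1/r),\qquad\|\nabla_zb\|=\|\Cov(x,\nabla_z\Psi)\|\le\frac M{\max(1,r)} .
\]
Let $Y_r(z,g)$ solve $\frac{d}{dr}Y_r=b(r,z,Y_r)$ with $Y_0=g$. Then $Y_r(z,\Gamma)$ has the law of $rX_z+\Gamma$.

The function $I(r)=\exp\int_0^r\min(Ms,1/s)\,ds$ lies between $\max(1,r)$ and $\sqrt{eM}\max(1,r)$. By Gronwall's inequality,
\[
|Y_r(z,g)-Y_r(z',g')|\le I(r)\Big(|g-g'|+|z-z'|\int_0^\infty\frac{M\,ds}{\max(1,s)^2}\Big).
\]
For $r\ge1$ the maps $Y_r/r$ are thus $C(M)$-Lipschitz and locally uniformly bounded. Any limit $S$ along a sequence $r\to\infty$ satisfies $S(z,\Gamma)\sim\pi_z$ for every $z$. Finally, produce $Z$ from $n$ exponential variables, and $\Gamma$ from $n$ others by the coordinatewise monotone map, which is $C$-Lipschitz.
\end{proof}

\section{Putting Everything Together}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}: The General Case}

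Multiplying $E$ and all $V_i$ by one constant, we may assume that $h((1+\delta)E)=1$. Write $m_j=m_j(1)\le1$ and $\Sigma=\sum m_j=(1+\delta)E-4$. Let $\bar R$ be a large universal constant, and then let $c_1$ be a sufficiently small one. After dilating $\R^n$ we may assume that $\sigma:=\ell(1)=c_1\delta$, and we must show that $\DE(\lambda_{K_E})\le C$. By convexity,
\begin{equation}\label{eq:range}
|x|\le\sigma(1+V_j(x))\quad\forall x,\qquad|V_j'(x)|\ge1/\sigma\quad\text{for }|x|>\sigma .
\end{equation}
Put $R=\max(E,\bar R)$ and $\eta=R^{-2}$. Then $K_E\subset[-R/2,R/2]^n$.

\medskip\noindent\emph{The observation.} Let $\Lambda(t)=\log\int_{-R}^Re^{zt-z^2/2}dz$. Then $0\le\Lambda''\le1$, and $\Lambda''\ge1-\eta$ on $[-R/2,R/2]$. Let $Q_x$ be the standard Gaussian measure centered at $x$ and conditioned on $[-R,R]^n$. Set $\Omega=[-R,R]^n$ if $E\le\bar R$, and otherwise
\[
\Omega=\Big\{z\in[-R,R]^n\;;\;\sum m_j|z_j|\le4\Sigma\Big\}.
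\]
We claim that
\begin{equation}\label{eq:chi}
Q_x(\Omega)\ge1-\eta\qquad\forall x\in K_E .
\end{equation}
Only the case $E>\bar R$ needs proof, and then $\Sigma\ge E/2$. By \eqref{eq:range}, $\sum m_j|x_j|\le\sigma(\Sigma+E)\le\Sigma$. Under $Q_x$ we have $\E|z_j|\le|x_j|+1$, so the $\sqrt\Sigma$-Lipschitz function $\sum m_j|z_j|$ has mean at most $2\Sigma$. As $Q_x$ is $1$-log-concave, $1-Q_x(\Omega)\le e^{-2\Sigma}\le\eta$.

Let $X\sim\lambda_{K_E}$, and given $X=x$ let $Z$ have law $Q_x(\cdot\mid\Omega)$. The law of $X$ given $Z=z$ is
\[
\pi_z\propto\frac{\pi_z^0}{Q_x(\Omega)},\qquad\text{where}\quad\pi_z^0\propto1_{K_E}(x)\prod_je^{z_jx_j-\Lambda(x_j)}dx .
\]
The law of $Z$ is proportional to $1_\Omega e^{-W}$, where $W$ is smooth and
\begin{equation}\label{eq:W}
\nabla W(z)=z-\int x\,d\pi_z,\qquad\nabla^2W(z)=\Id-\Cov_{\pi_z}.
\end{equation}

\medskip\noindent\emph{The conditional laws.} The potential of $\pi_z$ is
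\[
\Psi(z,x)=-\langle z,x\rangle+\log\int_\Omega e^{\langle z',x\rangle-|z'|^2/2}dz' .
\]
Its Hessian in $x$ is the covariance of $Q_x(\cdot\mid\Omega)$. For $x\in K_E$, each one-dimensional marginal of $Q_x$ is log-concave with variance at least $1-\eta$. By \eqref{eq:chi}, after conditioning on $\Omega$ it has density at most $2$, and hence variance at least $1/48$. So $\pi_z$ is $\frac1{48}$-log-concave. Since $\nabla_z\Psi=-x$, the second assumption of Lemma \ref{lem:sampler} holds with $M=48$. It remains to verify \eqref{eq:T1} and \eqref{eq:T2}.

\medskip\noindent\emph{The marginals of $\pi_z^0$.} Fix $z\in\Omega$ and an index $i$. Let $G$ be as in \eqref{eq:G} for $\pi_z^0$, and put $d=(1+\bar R)\sigma$, which is as small as we please. We claim that
\begin{equation}\label{eq:steep}
\text{for $|x|>d$, either $G(x)=\infty$ or $|G'(x)|\ge1/d$.}
\end{equation}
If $E\le\bar R$, this follows from \eqref{eq:range}. Otherwise normalize $q_j(0)=1$, so that $1-|z_jx|-x^2/2\le q_j(x)\le e^{|z_jx|}$. By \eqref{eq:range} and \eqref{eq:gibbs},
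\[
\frac{\int V_jq_je^{-V_j}}{\int q_je^{-V_j}}\ge m_j\big(1-C\sigma(1+|z_j|)\big);
\]
for $\sigma|z_j|>1/2$ this is trivial if $C\ge2$. Since $z\in\Omega$, the sum of these means over $j\ne i$ is at least
\[
\Sigma(1-5C\sigma)-1\ge\frac{\Sigma}{1+\delta}-1\ge E-5 .
\]
Lemma \ref{lem:slope} with $\beta=1$ gives $|G'|\ge|V_i'|/2$ where $V_i>6$, and \eqref{eq:steep} follows from \eqref{eq:range}.

\medskip\noindent\emph{Slope and curvature.} Suppose, say, that $z_i\ge0$. Let $x_0\ge0$ be the mode of the $i$-th marginal of $\pi_z^0$, whose density is proportional to $e^{z_ix-\Lambda-G}$. If $x_0>d$, then $z_i-\Lambda'(x_0)\ge1/d$, while $\Lambda'(x_0)\ge x_0-1$. In all cases,
\[
z_i-x_0\ge\min(z_i,1/d)-1 .
\]
The mean of this marginal is within $2$ of $x_0$. By \eqref{eq:chi}, $1-\eta\le d\pi_z/d\pi_z^0\le(1-\eta)^{-1}$, so passing to $\pi_z$ changes the mean by at most $C\eta\le1$. By \eqref{eq:W}, we get $\partial_iW\ge\min(z_i,1/d)-4$. This is \eqref{eq:T1} with $a=20$ and $M=4$.

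If $|z_i|\le24$, then by \eqref{eq:steep} the same marginal decays at rate at least $1/(2d)$ outside $[-d,d]$. Its first absolute moment is thus at most $3d<\kappa$. Lemma \ref{lem:curv} with $\alpha=1-\eta$ yields
\[
\nabla^2W\ge\Id-(1-\eta)^{-1}\Cov_{\pi_z^0}\ge c_0\diag(1_{|z_i|\le24})-3\eta\Id .
\]
This is \eqref{eq:T2} with $\theta=c_0$ and $R_i=R$. Taking $\bar R\ge R_0$, Proposition \ref{prop:brenier} and Lemma \ref{lem:sampler} conclude the proof.\qed

\subsection{Proof of Theorem \ref{thm:main}: The Even Case}

A Gaussian observation near $0$ lowers the mean of $V_j$ by a small fraction, which is why a higher level was needed above. We replace it by an observation which first reveals the sign of a coordinate, and then pushes it outward.

Assume that $h(E)=1$, so that $\sum m_j=E-4$. Rescale each coordinate separately so that $V_j'(t_j+)=8$ at the point $t_j>0$ where $V_j(t_j)=1$. This does not change $m_j$, and $t_j\ge1/8$ by convexity. Put $L_j=C_1t_j$, where $C_1$ is a sufficiently large universal constant. We first work with a single coordinate and omit its index.

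\medskip\noindent\emph{The observation.} Define
\[
B(u)=\frac1{1+e^{-u}},\qquad r(u)=\exp\Big(-\frac{(|u|-L)_+^2}{2L^2}\Big),\qquad q=Br,
\]
and, with $a=(|\zeta|-L)_+$,
\[
k(\zeta,y)=\begin{cases}B(\zeta y/L)\,r(y)&|\zeta|\le L,\\ q(\sgn(\zeta)y-a)&|\zeta|\ge L.\end{cases}
\]
The kernel $k$ is continuous, and log-concave in $y$.

We weight it by an even function $e^{-w(\zeta)}$ with $w(0)=0$. Let $\zeta_0=12000$. On $[0,9L/8]$ set $w'(\zeta)=\frac1{50}\min(\zeta/\zeta_0,1)$, and put $N_0=\int_0^Le^{-w}$, which lies between universal constants. On $[9L/8,5L/4]$ let $w'$ decrease linearly to $-\frac15$. Keep $w'=-\frac15$ until $e^{-w}$ reaches the value $8N_0/L$, and set $w'=0$ from then on.

Since $w(5L/4)=9L/800-120$, this is well defined for large $L$. The function $p(a)=e^{-w(L+a)}$ satisfies $p(0)\le Ce^{-L/50}$. It decreases on $[0,a_1]$, increases on $[a_1,a_2]$, and equals its maximum $8N_0/L$ afterwards, where $L/8\le a_1\le L/4\le a_2\le L/3$. Finally, set
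\[
N(y)=\int_\R k(\zeta,y)e^{-w(\zeta)}d\zeta=N_0\,r(y)+\int_0^\infty p(a)\big(q(y-a)+q(-y-a)\big)da .
\]
We will use that, for $y,a\ge0$,
\begin{equation}\label{eq:D}
D(a,y):=q(y-a)-q(-y-a)\ge0 .
\end{equation}

\begin{lem}\label{lem:N}
The function $N$ is even and non-decreasing on $\R_+$. It satisfies $N_0\le N\le75N_0$ on $\R$, and $N\le(1+Ce^{-cL})N_0$ on $[0,L/16]$.
\end{lem}
\begin{proof}
We have $N(0)\ge N_0$ and $N\le N_0+\frac{16N_0}L\int r\le75N_0$. For the bound on $[0,L/16]$, use $p\le p(0)$ when $a\le a_1$, and $q(\pm y-a)\le e^{L/16-a}$ when $a\ge a_1$. For monotonicity, integrate by parts:
\[
N'(y)=N_0\,r'(y)+p(0)D(0,y)+\int_0^{a_1}p'D\,da+\int_{a_1}^{a_2}p'D\,da .
\]
The last integral is non-negative.

Let $0\le y\le L/2$. Then $r'(y)=0$. For $a\le a_1$ we have $D=B(y-a)-B(-y-a)$, which is non-increasing in $a$. So the two middle terms add up to at least $p(a_1)D(0,y)\ge0$.

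Let $y\ge L/2$, and put $r_1=r(y-a_1)$. Then $D\le r_1$ on $[0,a_1]$, and
\[
D\ge\big(B(L/6)-B(-L/2)\big)r(y-a)\ge r_1/2\qquad\text{on }[a_1,a_2].
\]
Also $|r'(y)|\le\frac3Lr(y-L/8)\le\frac3Lr_1$, because $u\,e^{-u/8+1/128}\le3$ for $u\ge0$. Therefore
\[
\frac{N'(y)}{r_1}\ge-\frac{3N_0}L-p(0)+\frac12\Big(\frac{8N_0}L-p(0)\Big)>0 .\qedhere
\]
\end{proof}

Dividing $k$ by $N$ could destroy its log-concavity, so we absorb $N$ by a change of variable instead. Put $\phi(y)=\int_0^yN/N_0$ and $\tilde V=V\circ\phi$. By Lemma \ref{lem:N}, $1\le\phi'\le75$, and $\tilde V$ is even and convex. Moreover,
\begin{equation}\label{eq:wall}
\tilde V(y)\ge L/4\quad\text{and}\quad\tilde V'(y)\ge8\qquad\text{for }y\ge L/16 .
\end{equation}
The next lemma is the reason for the construction.

\begin{lem}\label{lem:energy}
For every $a\ge0$, the mean of $\tilde V$ under the probability density proportional to $q(y-a)e^{-\tilde V(y)/2}$ is at least $m$, the mean of $V$ under the density proportional to $e^{-V}$.
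\end{lem}
\begin{proof}
The function $\bar q(y)=q(y-a)+q(-y-a)$ is non-decreasing on $[0,L/16]$. Indeed, for $a\le L/2$ its derivative is $B'(y-a)-B'(y+a)\ge0$. For $a\ge L/2$ both arguments lie in $(-\infty,-L/4]$, where $q$ is convex because $(\log q)'\ge\frac12$ and $(\log q)''\ge-\frac14$.

Let $y_0\in(0,L/16)$ satisfy $\tilde V(y_0)=m$. Then
\[
\int_0^\infty(\tilde V-m)e^{-\tilde V/2}\,\bar q\,dy\ge\bar q(y_0)\int_0^{L/16}(\tilde V-m)e^{-\tilde V/2}dy .
\]
In the last integral substitute $x=\phi(y)$, and divide by $\int_0^\infty e^{-V}$. Let $Y$ be as in \eqref{eq:gibbs}. By Lemma \ref{lem:N}, \eqref{eq:wall} and $\E e^{3Y/4}\le4$, the result differs from $\Cov(Y,e^{Y/2})$ by at most $Ce^{-cL}$.

We have $|V'|\le8$ on $(-t,t)$, and $\int e^{-V}\le2t$ by \eqref{eq:gibbs2}. So the density of $Y$ on $(0,1)$ is at least $1/(8et)$, and
\[
\Cov(Y,e^{Y/2})\ge\tfrac12\Var Y\ge c/t .
\]
Since $L=C_1t$ and $t\ge1/8$, this exceeds the error when $C_1$ is large.
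\end{proof}

Now restore the indices, and let $\tilde K=\{\sum\tilde V_j(y_j)\le E\}$. Let $(Z,\tilde X)$ have density proportional to
\[
1_{\tilde K}(y)\prod_jk_j(\zeta_j,y_j)e^{-w_j(\zeta_j)} .
\]
The density of $\tilde X$ is proportional to $1_{\tilde K}\prod\phi_j'$, so $(\phi_j(\tilde X_j))_j$ is uniform on the rescaled body $K_E$. In the original coordinates, $\lambda_{K_E}$ is therefore the image of the law of $(\tilde X_j/L_j)_j$ under a map with Lipschitz constant at most
\[
\max_j\ 75L_j\,\frac{\ell_j(1)}{2t_j}\le C\ell(1),
\]
where $\ell_j$ denotes the original lengths. It remains to verify the assumptions of Lemma \ref{lem:sampler} for $Z$ and $(\tilde X_j/L_j)_j$, with a universal $M$.

\medskip\noindent\emph{The conditional laws.} All the tilted measures in that lemma have the form \eqref{eq:pi}. Under any of them, the density of $y_j$ is a log-concave function times a translate of $r_j$. The function $-\log r_j$ differs by at most $1/2$ from an even function whose second derivative is $1/(2L_j^2)$ on $[-2L_j,2L_j]$ and $1/L_j^2$ elsewhere. So $\Var y_j\le CL_j^2$ by Brascamp--Lieb.

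For $|\zeta|<L_j$, the function $\partial_\zeta\log k_j=\frac y{L_j}B(-\zeta y/L_j)$ is $2/L_j$-Lipschitz in $y$. For $|\zeta|>L_j$, it is the sum of a function bounded by $1$ and an $L_j^{-2}$-Lipschitz function. In both cases its variance is at most $C$. Lemma \ref{lem:cov} turns these variance bounds into the two required covariance bounds.

\medskip\noindent\emph{The law of $Z$.} The body $\tilde K$ is unconditional, and $B(u)+B(-u)=1$. Hence $Z$ has potential
\[
W(\zeta)=\sum_jw_j(\zeta_j)+J\big((|\zeta_1|-L_1)_+,\dots,(|\zeta_n|-L_n)_+\big),\qquad e^{-J(a)}=\int_{\tilde K}\prod_jq_j(y_j-a_j)\,dy .
\]
The function $J$ is convex by Pr\'ekopa's theorem. It is non-decreasing in each variable on $\R_+^n$, since $\partial_a\int_{-y}^yq(u-a)\,du=-D(a,y)\le0$ by \eqref{eq:D}. The second term of $W$ is therefore convex, and
\begin{equation}\label{eq:evenHess}
\nabla^2W\ge\diag(w_j'')\ge\diag\Big(\frac1{50\zeta_0}1_{|\zeta_j|\le\zeta_0}-\frac2{L_j}1_{|\zeta_j|\le2L_j}\Big).
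\end{equation}

We claim that $\partial_iJ(a)\ge\frac14$ whenever $a\in\R_+^n$ and $a_i\ge L_i/8$. By convexity we may assume that $a_i=L_i/8$. Consider the probability measure given by the integrand of $e^{-J(a)}$, and apply Lemma \ref{lem:slope} with $\beta=1/2$. By Lemma \ref{lem:energy}, the sum of the means is at least $\sum_{j\ne i}m_j\ge E-5$. Thus $|G'|\ge|\tilde V_i'|/4$ where $\tilde V_i>7$, and \eqref{eq:wall} gives $G'\ge2$ on $[L_i/16,\infty)$. On this half-line $(\log q_i)'(y-a_i)\le1$, so
\[
\P(y_i\ge L_i/16+s)\le e^{-s}\qquad\forall s\ge0 .
\]
Since $(\log q_i)'(u)\ge\frac121_{u\le0}-u_+/L_i^2$, we obtain
\[
\partial_iJ=\E\,(\log q_i)'(y_i-a_i)\ge\tfrac12-2e^{-L_i/16}\ge\tfrac14 .
\]

Recalling the definition of $w_i$, we find that $\sgn(\zeta_i)\partial_iW$ is non-negative everywhere, and at least $1/100$ for $|\zeta_i|\ge\zeta_0/2$. In the variable $z=\zeta/1500$, this and \eqref{eq:evenHess} are \eqref{eq:T1} and \eqref{eq:T2}, with $\Omega=\R^n$, $a=4$, $\theta=1$, $M=6000$ and $R_j=L_j/750$. For large $C_1$ all $R_j$ exceed $R_0$. Proposition \ref{prop:brenier} then gives the first assumption of Lemma \ref{lem:sampler}, and the proof is complete.\qed

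\subsection{Proof of Corollary \ref{cor:intro}}

In the first two cases we apply Theorem \ref{thm:main} (2) with $\delta=1$.

Suppose that the $V_i$ coincide, and let $h=h(2E)$. Then $m_1(h)\le2E/n$, so Markov's inequality gives $\ell(4E/n)\ge\frac12\int e^{-V_1/h}\ge\ell(h)/(2e)$. Since $K_E$ contains a cube of side $\ell(E/n)$,
\[
\ell(h)\le8e\,\ell(E/n)\le8e\Vol(K_E)^{1/n}\le C\DL(\lambda_{K_E}).
\]
The last inequality holds because a Euclidean ball minimizes the second moment among sets of given volume.

In the power case, $\int e^{-V_i/h}$ is a positive combination of $h^{1/p_i^+}$ and $h^{1/p_i^-}$. Its logarithm is thus convex in $\log h$, with derivative $m_i(h)/h$. Hence $\mathcal E(2h)\ge2\mathcal E(h)$, so $\ell(h(2E))\le2\ell(h(E))$, and Proposition \ref{prop:lower} applies.

Finally, consider the setting of \eqref{eq:KMdata}, with $A=A^{(2)}<\infty$. Integration by parts gives $\int yV_i'\,d\mu_i=1$ and $\Cov_{\mu_i}(V_i,yV_i')=1$. So $A\ge1$, and two applications of Cauchy--Schwarz give $v:=\sum\Var_{\mu_i}V_i\ge n/A^2$. We may now translate each $V_i$ so that it is minimal at $0$, which changes neither $v$ nor the $m_i$. By \eqref{eq:gibbs} and \eqref{eq:gibbs2},
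\[
\sum m_i(1)\le\sqrt{3nv}\le\sqrt3\,Av,\qquad m_i(2)-m_i(1)=\frac{\Cov_{\mu_i}(V_i,e^{V_i/2})}{\int e^{V_i/2}d\mu_i}\ge\frac14\Var_{\mu_i}V_i .
\]
It follows that $\mathcal E(2)\ge(1+\delta)E_V$ with $\delta=1/(7A)$. Since $\ell(2)\le2\ell(1)\le2e$, Theorem \ref{thm:main} (2) gives $\DE(\lambda_{K_{E_V}})\le CA$. By \cite[Proposition 2.3]{KM} we have $\DL(\lambda_{K_{E_V}})\ge c$, and \eqref{eq:KMnew} follows.\qed

\begin{thebibliography}{99}\small

\bibitem{ABP} M.~Anttila, K.~Ball and I.~Perissinaki. The central limit problem for convex bodies. \emph{Trans. Amer. Math. Soc.} 355 (2003).

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728.

\bibitem{BBN} K.~Ball, F.~Barthe and A.~Naor. Entropy jumps in the presence of a spectral gap. \emph{Duke Math. J.} 119 (2003).

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

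\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976).

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou. \emph{Geometry of Isotropic Convex Bodies}. Amer. Math. Soc., 2014.

\bibitem{CaffReg} L.~A.~Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem{Caffarelli} L.~A.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214 (2000).

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13 (1995).

\bibitem{KimMilman} Y.-H.~Kim and E.~Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354 (2012).

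\bibitem{Klartag} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.} (2023).

\bibitem{KM} A.~V.~Kolesnikov and E.~Milman. The KLS isoperimetric conjecture for generalized Orlicz balls. \emph{Ann. Probab.} 46 (2018). arXiv:1610.06336.

\bibitem{LW} R.~Lata{\l}a and J.~O.~Wojtaszczyk. On the infimum convolution inequality. \emph{Studia Math.} 189 (2008).

\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.

\bibitem{MS} D.~Mikulincer and Y.~Shenfeld. On the Lipschitz properties of transportation along heat flows. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{MZ} D.~Mikulincer and I.~Zadik. A dimension-free bound for isoperimetry of unconditional log-concave measures. arXiv:2609.38295.

\bibitem{PW} M.~Pilipczuk and J.~O.~Wojtaszczyk. The negative association property for the absolute values of random variables equidistributed on a generalized Orlicz ball. \emph{Positivity} 12 (2008).

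\end{thebibliography}

\end{document}
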